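# Spectra of Drury–Arveson quotient modules: trace class defect, a sharp Dini criterion, and the Gleason–Richter–Sundberg conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Didas, Eschmeier, Hartz and Scherer determined the Taylor spectrum of quotient modules of the Drury–Arveson space of finite multiplicity. We extend their formulas to all quotient modules with trace class defect and show that this condition is optimal. For arbitrary multiplicity, we prove that a boundary point lies outside the spectrum exactly when the inner multiplier $\theta$ approaches a coisometry at a Dini rate near that point. The Dini rate is sharp in every dimension $d\ge2$, already in multiplicity one. In particular, the spectrum can be the whole sphere although $\|\theta(z)\|\to1$ uniformly as $|z|\to1$. This disproves a conjecture of Gleason, Richter and Sundberg, and shows that the corona theorem fails for bounded row multipliers.

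## 1. Introduction

Let $\mathbb B$ and $\mathbb S$ be the open unit ball and unit sphere of $\mathbb C^d$. The Drury–Arveson space $H^2_d$ has kernel $k_w(z)=(1-\langle z,w\rangle)^{-1}$. All Hilbert spaces are separable.

Let $M\subset H^2_d(\mathcal D)$ be a closed subspace invariant under the coordinate multipliers. Put
$$H=M^\perp,\qquad T_i=P_HM_{z_i}|_H,\qquad \Delta=I-\sum_{i=1}^dT_iT_i^*.$$
The tuple $T$ is unitarily equivalent to the quotient tuple on $H^2_d(\mathcal D)/M$. Every pure commuting row contraction arises in this way [Ar]. We write $\sigma(T)$ for the Taylor spectrum. The right spectrum $\sigma_r(T)$ is the set of $\lambda$ with $\sum_i(\lambda_i-T_i)H\ne H$.

By [MT], $M=\theta H^2_d(\mathcal E)$ for an *inner* multiplier $\theta$, meaning that $M_\theta M_\theta^*=P_M$. Following [DEHS], call $\theta$ *surjective at* $\lambda\in\overline{\mathbb B}$ if it extends holomorphically to a neighbourhood of $\lambda$ and $\theta(\lambda)\mathcal E=\mathcal D$. Define
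$$
\begin{aligned}
\operatorname{NS}(\theta)&=\{\lambda\in\overline{\mathbb B}:\theta\text{ is not surjective at }\lambda\},\\
\mathcal I(M)&=\{f\in\operatorname{Mult}(H^2_d):fH^2_d(\mathcal D)\subset M\},\\
\operatorname{AZ}(M)&=\{\lambda\in\overline{\mathbb B}:\liminf_{z\to\lambda}|f(z)|=0\text{ for all }f\in\mathcal I(M)\}.
\end{aligned}
$$

### Previous results

Didas, Eschmeier, Hartz and Scherer [DEHS, Theorems 1 and 2] proved that
$$\sigma(T)=\sigma_r(T)=\operatorname{AZ}(M)=\operatorname{NS}(\theta)\tag{1}$$
when $\dim\mathcal D<\infty$. For $\mathcal D=\mathbb C$, the equality $\sigma(T)=\operatorname{AZ}(M)$ is due to Clouâtre and Timko [CT]. Jindal and Kumar [JK] extended the description by characteristic functions to regular unitarily invariant complete Pick kernels with the corona property, still for defect of finite rank. The case $d=1$ belongs to the classical theory [SF].

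Three questions are left open in [DEHS].

1. Does $\sigma(T)=\sigma_r(T)=\operatorname{NS}(\theta)$ hold when the defect has infinite rank?
2. For $\mathcal D=\mathbb C$, is $\sigma(T)\cap\mathbb S=\{\lambda\in\mathbb S:\liminf_{z\to\lambda}\|\theta(z)\|=0\}$? This conjecture is attributed there to Gleason, Richter and Sundberg.
3. Does the corona theorem of Costea, Sawyer and Wick hold for bounded row multipliers?

### New results

We answer all three questions.

**Theorem A.** *Let $\mathcal D$ be arbitrary. If $\operatorname{tr}\Delta<\infty$, then (1) holds.*

*This condition is optimal. Let $d\ge1$, and let $s_n\in(0,1)$ satisfy $s_n\to0$ and $\sum s_n=\infty$. Among the quotient modules with $\Delta\cong\operatorname{diag}(s_n)$, there is one with $\sigma(T)\ne\sigma_r(T)=\operatorname{NS}(\theta)$ and one with $\sigma(T)\ne\operatorname{AZ}(M)$.*

On the sphere no assumption on the defect is needed, and holomorphic continuation can be replaced by a size condition on the scalar function
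$$\beta(z)=\beta_M(z)=\|I-\theta(z)\theta(z)^*\|.$$

**Theorem B.** *Let $\mathcal D$ and $M$ be arbitrary, and let $\lambda\in\mathbb S$. The following are equivalent.*

- (a) $\lambda\notin\sigma(T)$.
- (b) $\lambda\notin\sigma_r(T)$.
- (c) $\theta$ *is surjective at* $\lambda$.
- (d) $\beta(z)=O(1-|z|)$ *as* $z\to\lambda$.
- (e) *For some open neighbourhood $V$ of $\lambda$ in $\mathbb S$,*
$$\int_0^1\sup_{\zeta\in V}\beta(r\zeta)\,\frac{dr}{1-r}<\infty.$$

*Moreover, $\sigma_r(T)=\operatorname{NS}(\theta)$ for every quotient module.*

The equivalence of (a) and (b) is known; see [DEHS, Remark 9]. The main implication is (e)$\Rightarrow$(a).

Call $\omega:(0,1]\to(0,1)$ a *non-Dini gauge* if it is nondecreasing and
$$\lim_{t\to0}\frac{\omega(t/2)}{\omega(t)}=1,\qquad\int_0^1\omega(t)\,\frac{dt}t=\infty.$$

**Theorem C.** *Let $d\ge2$ and let $\omega$ be a non-Dini gauge. There is a closed invariant subspace $M\subset H^2_d$ such that*
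$$1-\|\theta(z)\|^2\le\omega(1-|z|)\quad(z\in\mathbb B),\qquad\text{and}\qquad\sigma(T)=\mathbb S.$$

Taking $\omega(t)=\varepsilon/\log(e/t)$ gives negative answers to questions 2 and 3.

**Corollary D.** *Let $d\ge2$ and $0<\varepsilon<1$. There is an inner row multiplier $\theta$ of $H^2_d$ with $\|\theta(z)\|^2\ge1-\varepsilon$ on $\mathbb B$ and $\lim_{|z|\to1}\|\theta(z)\|=1$, whose quotient module has spectrum $\mathbb S$. In particular, $\theta g=1$ has no solution $g\in H^2_d(\mathcal E)$.*

Indeed, a solution would give $1\in M$ and hence $H=0$. The conjecture would predict an empty spectrum for this module.

## 2. Preliminaries

The Taylor spectrum is compact, is nonempty if $H\neq0$, and satisfies $\sigma_r(T)\subset\sigma(T)\subset\overline{\mathbb B}$. We also use the following results, none of which restricts $\dim\mathcal D$.

**(F1)** For $\lambda\in\mathbb B$, we have $\lambda\in\sigma_r(T)$ if and only if $\theta(\lambda)\mathcal E\ne\mathcal D$ (Greene; see [DEHS, Corollary 4]).

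**(F2)** At almost every point of $\mathbb S$, the strong nontangential limit of $\theta$ exists and is a partial isometry [GRS, Theorem 3.2].

**(F3)** If $f_1,\dots,f_n\in\operatorname{Mult}(H^2_d)$ and $\inf_{\mathbb B}\sum|f_i|>0$, then $\sum f_ig_i=1$ for some multipliers $g_i$ [CSW].

**(F4)** If $\sum(\lambda_i-T_i)X_i=I$ with all $X_i$ in the commutant of $T$, then $\lambda\notin\sigma(T)$ [EP, Lemma 2.2.4].

Closed invariant subspaces are invariant under all scalar multipliers, by approximation with Fejér means. Suppose that $\lambda\in\overline{\mathbb B}$, $f\in\mathcal I(M)$ and $\liminf_{z\to\lambda}|f(z)|>0$. Apply (F3) to $f,\lambda_1-z_1,\dots,\lambda_d-z_d$, compress to $H$, and use (F4). As in [DEHS, Proposition 6], this gives
$$\sigma(T)\subset\operatorname{AZ}(M).\tag{2}$$

Let $E_z:H\to\mathcal D$ be evaluation at $z\in\mathbb B$. Put
$$L(z)=\sum_i z_iT_i^*=M^*_{\langle\cdot,z\rangle}|_H,\qquad G(z)=(I-L(z))^{-1},$$
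and note that $\|L(z)\|\le|z|$. If $f=\sum f_n$ is the homogeneous expansion of $f\in H$, then $E_0L(z)^nf=f_n(z)$. Also, $I-\sum M_{z_i}M_{z_i}^*$ is the projection onto the constants. Hence
$$E_z=E_0G(z),\qquad E_0^*E_0=\Delta.\tag{3}$$
Testing $P_H=I-M_\theta M_\theta^*$ on kernel functions gives
$$I-\theta(z)\theta(w)^*=(1-\langle z,w\rangle)E_zE_w^*,\qquad \beta(z)=(1-|z|^2)\|E_z\|^2.\tag{4}$$

## 3. Proof of Theorem B

We add the condition

- (f) $I-L(\lambda)$ is invertible.

If (f) fails, then $1$ is a boundary point of the spectrum of the contraction $L(\lambda)$. So there are unit vectors $f^{(j)}\in H$ with
$$\|L(\lambda)f^{(j)}-f^{(j)}\|\to0.\tag{5}$$

**(f)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(f).** The first implication follows from (F4), since $\sum\bar\lambda_i(\lambda_i-T_i)=I-L(\lambda)^*$. The second is trivial. If (f) fails, then by (5),
$$\sum_i\|(T_i^*-\bar\lambda_i)f^{(j)}\|^2\le2-2\operatorname{Re}\langle L(\lambda)f^{(j)},f^{(j)}\rangle\to0.$$
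Thus the row $\lambda-T$ is not surjective.

**(f)$\Rightarrow$(c).** We use the standard realization argument; compare [BTV]. Put $Y(z)=[z_1E_z,\dots,z_dE_z,I]:H^d\oplus\mathcal D\to\mathcal D$. By (4),
$$Y(z)Y(w)^*=\theta(z)\theta(w)^*+E_zE_w^*.$$
Therefore $Y(w)^*y\mapsto\theta(w)^*y$ extends to a contraction $X$, and $\theta(z)=Y(z)X^*$. By (3) and (f), $E_z$ extends holomorphically near $\lambda$, and so does $\theta$. Letting $z=w\to\lambda$ in (4) gives $\theta(\lambda)\theta(\lambda)^*=I$.

**(c)$\Rightarrow$(d)$\Rightarrow$(e).** Surjective operators form an open set. By (F2) and continuity, $\theta(\zeta)$ is therefore a surjective partial isometry for all $\zeta\in\mathbb S$ near $\lambda$. So $\theta(\zeta)\theta(\zeta)^*=I$ there. Since $\theta$ is Lipschitz near $\lambda$, (d) follows. Clearly (d) implies (e).

**(e)$\Rightarrow$(f).** We show that (e) prevents functions in $H$ from concentrating at $\lambda$, whereas the vectors in (5) must concentrate there.

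Let $d\zeta$ be normalized surface measure, and define
$$d\nu(r\zeta)=2r(1-r^2)^d\,dr\,d\zeta,\qquad Rf=\sum_{n\ge0}\binom{n+d}{d}f_n\quad(f\in H^2_d(\mathcal D)).$$
Put $c_n=\binom{n+d-1}{d-1}$. For $|\alpha|=n$ we have
$$\|z^\alpha\|^2=\frac{\alpha!}{n!},\qquad\int_{\mathbb S}|\zeta^\alpha|^2d\zeta=\frac{\alpha!}{n!\,c_n},\qquad\int_0^12r^{2n+1}(1-r^2)^ddr=\frac{n!\,d!}{(n+d+1)!}.$$
Consequently $\int\|Rf\|^2d\nu=\sum_n\frac{n+d}{d(n+d+1)}\|f_n\|^2$, and
$$\frac{\|f\|^2}{d+1}\le\int_{\mathbb B}\|Rf(z)\|^2d\nu\le\frac{\|f\|^2}{d}.\tag{6}$$

Now let $f\in H$. Since $T$ is a row contraction,
$$\int_{\mathbb S}\|L(\zeta)^nf\|^2d\zeta=\frac1{c_n}\sum_{|\alpha|=n}\frac{n!}{\alpha!}\|T^{*\alpha}f\|^2\le\frac{\|f\|^2}{c_n}.$$
We have $G(z)^d=\sum c_nL(z)^n$, and terms of different degrees are orthogonal on spheres. Therefore
$$\int_{\mathbb S}\|G(r\zeta)^df\|^2d\zeta\le\frac{\|f\|^2}{(1-r^2)^{d}}.\tag{7}$$
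The key identity is
$$Rf(z)=E_0G(z)^{d+1}f=E_zG(z)^df.$$
Together with (4) and (7), it shows that on $W=\{r\zeta:r_0<r<1,\ \zeta\in V\}$,
$$\int_W\|Rf\|^2d\nu\le\|f\|^2\int_{r_0}^1\sup_{\zeta\in V}\beta(r\zeta)\,\frac{2r\,dr}{1-r^2}.$$
By (e), we can fix $r_0$ so that the last integral is at most $1/(2d+2)$. Then (6) yields
$$\|f\|^2\le(2d+2)\int_{\mathbb B\setminus W}\|Rf\|^2d\nu\qquad(f\in H).\tag{8}$$

Let $p(z)=\langle z,\lambda\rangle$, a contractive multiplier, and let $Qf=\sum_n\frac d{n+d+1}f_n$. Comparing homogeneous terms gives
$$(1-p)Rf=R\big((1-p)f+p\,Qf\big).$$
Since $|1-p|$ is bounded below on $\mathbb B\setminus W$, (6) and (8) imply
$$\|f\|\le C\big(\|(1-p)f\|+\|Qf\|\big)\qquad(f\in H).\tag{9}$$

Suppose that (f) fails. The unit vectors in (5) satisfy
$$\|(1-p)f^{(j)}\|^2\le2-2\operatorname{Re}\langle f^{(j)},L(\lambda)f^{(j)}\rangle\to0.$$
The relation $f_n=pf_{n-1}+((1-p)f)_n$ gives $\|f_n\|\le(n+1)\|(1-p)f\|$ for every $f$. So each homogeneous component of $f^{(j)}$ tends to zero. Since the coefficients of $Q$ tend to zero, $\|Qf^{(j)}\|\to0$. This contradicts (9).

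All the conditions are thus equivalent. Combining (b)$\Leftrightarrow$(c) with (F1) gives $\sigma_r(T)=\operatorname{NS}(\theta)$. ∎

## 4. Proof of Theorem A

Finite determinants produce annihilating functions in [DEHS, Lemma 5]. Infinite determinants and exterior powers are classical tools in one variable [BV]. For $d\ge2$, transposition is unbounded on matrix multipliers, so the usual bound on the adjugate matrix is unavailable. We bound the image of an adjugate column instead.

**Lemma 1.** *Let $\Theta$ be a contractive operator-valued multiplier of $H^2_d(\mathcal D)$ with range in $M$. Suppose that $I-\Theta(z)$ is trace class for every $z\in\mathbb B$. Then the Fredholm determinant $\det\Theta$ is a contractive multiplier and belongs to $\mathcal I(M)$.*

*Proof.* Let $e_1$ be any unit vector of $\mathcal D$, and extend it to an orthonormal basis $(e_i)$. Let $\Theta_n$ be the upper left $n\times n$ block of the matrix of $\Theta$. If $\dim\mathcal D<\infty$, take $n=\dim\mathcal D$ below instead of passing to the limit.

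The pointwise tensor power $\Theta(z)^{\otimes n}$ is a contractive multiplier, since it is a product of $n$ multipliers of the form $I\otimes\cdots\otimes\Theta(z)\otimes\cdots\otimes I$. Hence
$$z\mapsto\Theta(z)e_1\wedge\dots\wedge\Theta(z)e_n$$
is a contractive multiplier from $H^2_d$ to $H^2_d(\bigwedge^n\mathcal D)$. Its coordinates are the minors $m_J$ formed from the first $n$ columns of $\Theta$ and a set $J$ of $n$ rows. Therefore
$$\|\det\Theta_n\|_{\operatorname{Mult}}\le1,\qquad\sum_{|J|=n}\|m_J\|_{H^2_d}^2\le1.\tag{10}$$
By trace norm continuity of the determinant, $\det\Theta_n\to\det\Theta$ pointwise. So $\det\Theta$ is a contractive multiplier.

Let $\gamma_1,\dots,\gamma_n$ be the cofactors of the first row of $\Theta_n$. They are multipliers, so
$$g_n=\Theta\sum_{j=1}^n\gamma_je_j\in M.$$
By Laplace expansion, the $i$-th coordinate of $g_n$ is $\det\Theta_n$ for $i=1$, is zero for $2\le i\le n$, and is $\pm m_{\{2,\dots,n,i\}}$ for $i>n$. These minors have distinct row sets, so (10) gives $\|g_n\|\le1$.

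The bounded sequence $g_n$ converges pointwise in each coordinate to $(\det\Theta)e_1$, and hence converges weakly. Thus $(\det\Theta)e_1\in M$. Since $e_1$ was arbitrary, $M$ is invariant and polynomials are dense, $\det\Theta\in\mathcal I(M)$. ∎

*Proof of Theorem A.* By Theorem B and (2),
$$\operatorname{NS}(\theta)=\sigma_r(T)\subset\sigma(T)\subset\operatorname{AZ}(M).$$
Assume that $\operatorname{tr}\Delta<\infty$ and that $\theta$ is surjective at $\lambda\in\overline{\mathbb B}$. We must show that $\lambda\notin\operatorname{AZ}(M)$.

The operator $I-L(\lambda)$ is invertible, by Section 3 if $|\lambda|=1$ and trivially otherwise. By (3), $E_0$ is Hilbert–Schmidt and $E_z=E_0G(z)$ is continuous in Hilbert–Schmidt norm on $\mathbb B\cup\{\lambda\}$. Put
$$\Theta(z)=\theta(z)\theta(\lambda)^*=I-(1-\langle z,\lambda\rangle)E_zE_\lambda^*.$$
Lemma 1 gives $\det\Theta\in\mathcal I(M)$. Since $\theta(\lambda)$ is surjective,
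$$\lim_{z\to\lambda}\det\Theta(z)=\det\big(\theta(\lambda)\theta(\lambda)^*\big)\ne0.$$
This proves (1).

For optimality we use tuples $T=(T_1,0,\dots,0)$ on $\ell^2$.

First let $T_1^*e_n=\sqrt{1-s_n}\,e_{n+1}$. Then $\Delta=\operatorname{diag}(s_n)$, and $T$ is pure because $\prod(1-s_n)=0$. The operator $T_1$ is surjective but not injective. Hence $0\in\sigma(T)\setminus\sigma_r(T)$.

Next let $T_1=\operatorname{diag}(\lambda_n)$, where $\lambda_n=\sqrt{1-s_n}\,e^{i/n}$. Again $T$ is pure and $\Delta=\operatorname{diag}(s_n)$. By (2), every $f\in\mathcal I(M)$ vanishes at the points $(\lambda_n,0,\dots,0)$. These points are distinct and violate the Blaschke condition, so $f(\cdot,0,\dots,0)\equiv0$. Hence $0\in\operatorname{AZ}(M)$. But $T_1$ is invertible, so $0\notin\sigma(T)$. ∎

## 5. A construction on the disc

Let $\mathcal K$ be the space on the unit disc $\mathbb D$ with kernel
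$$s_w(u)=(1-u\bar w)^{-1/2}=\sum_{n\ge0} a_n(u\bar w)^n,\qquad a_n=4^{-n}\binom{2n}n\asymp(n+1)^{-1/2}.$$
Its norm satisfies
$$\|f\|^2=\sum_n\frac{|\hat f(n)|^2}{a_n}\asymp\int_{\mathbb D}\big(|f|^2+|f'|^2\big)\,dA_*,\qquad dA_*=(1-|u|)^{1/2}dA,\tag{11}$$
where $dA$ is area measure. It is a complete Pick space, since $1-\sqrt{1-x}$ has nonnegative Taylor coefficients.

Let $N$ be a closed invariant subspace of $\mathcal K$ or of $H^2_d$, and let $\kappa$ be the kernel of that space. Put
$$\beta_N(x)=\frac{\operatorname{dist}(\kappa_x,N)^2}{\|\kappa_x\|^2}.$$
By [MT], $P_N=M_\theta M_\theta^*$ for a row multiplier $\theta$. So $\beta_N=1-\|\theta\|^2$, in agreement with our earlier notation. We have the standard extremal formula
$$1-\beta_N(x)=\max\{|\psi(x)|^2:\psi\in N,\ \|\psi\|_{\operatorname{Mult}}\le1\}.\tag{12}$$
Indeed, $\psi=\theta(\cdot)e$ attains the value $1-\beta_N(x)$ for a suitable unit vector $e$. Conversely, every competitor has $\psi\kappa_x\in N$, so
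$$|\psi(x)|\,\|\kappa_x\|^2=|\langle\psi\kappa_x,P_N\kappa_x\rangle|\le\|\kappa_x\|\,\|P_N\kappa_x\|.$$

**Proposition 2.** *For every non-Dini gauge $\omega$, there is a closed invariant subspace $N\ne\mathcal K$ with $\beta_N(w)\le\omega(1-|w|)$ for all $w\in\mathbb D$.*

The subspace will consist of functions vanishing, in a weak sense, on a Cantor set of positive capacity. This way of obtaining proper invariant subspaces is classical; see [BS, EKR]. We choose the set so that it is nevertheless thin at every scale.

*Proof.* Throughout, $C$ and $c$ denote absolute positive constants.

**Step 1: the Cantor set.** Let $0<\eta\le1/20$, to be fixed at the end. For $n\ge0$ put $\varepsilon_n=\eta\,\omega(4^{-n-n_0})$, where $n_0\ge1$ is so large that
$$\tfrac{19}{20}\le\varepsilon_{n+1}/\varepsilon_n\le1.$$
The non-Dini condition gives $\sum\varepsilon_n=\infty$. Define
$$S_n=\sum_{i<n}\varepsilon_i,\qquad\rho_n=\frac{\varepsilon_n}{\varepsilon_0}e^{-S_n},\qquad\ell_n=4^{-n}\rho_n^{-2}.$$
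Then $\ell_0=1$ and
$$\frac14\le\frac{\ell_{n+1}}{\ell_n}\le\frac14\Big(\frac{20}{19}\Big)^2e^{1/10}<\frac13.\tag{13}$$
Since $\varepsilon_j\le2(1-e^{-\varepsilon_j})$, telescoping gives
$$\sum_{j\ge m}\varepsilon_je^{-(S_j-S_m)}\le2.\tag{14}$$
In particular, $\sum\rho_n<\infty$.

Start with the arc $\{e^{ix}:0\le x\le1\}$. At stage $n$, replace each arc of length $\ell_n$ by its two end subarcs of length $\ell_{n+1}$. Let $\Gamma$ be the resulting Cantor set. Let $\mu$ be the probability measure on $\Gamma$ giving mass $2^{-n}$ to each arc of generation $n$.

Every closed disc of radius $\ell_n$ has $\mu$-measure at most $C2^{-n}$. Decomposing into annuli and using (13), we obtain, for all $u\in\mathbb C$ and $j\ge0$,
$$\int\frac{d\mu(\zeta)}{\ell_j+|u-\zeta|}\le C\sum_{i=0}^j\frac{2^{-i}}{\ell_i}\le C\,\frac{2^{-j}}{\ell_j}.\tag{15}$$
In the same way,
$$\int\frac{d\mu(\zeta)}{|u-\zeta|^{1/2}}\le C\sum_{i\ge0}2^{-i}\ell_i^{-1/2}=C\sum_{i\ge0}\rho_i<\infty.\tag{16}$$

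**Step 2: the subspace.** For $\zeta,\zeta'\in\Gamma$ and $0<r<1$ we have $|1-r\zeta\bar\zeta'|\ge|\zeta-\zeta'|/2$. By (16), the quantities
$$\sum_na_nr^n\Big|\int\zeta^nd\mu\Big|^2=\iint(1-r\zeta\bar\zeta')^{-1/2}\,d\mu(\zeta)\,d\mu(\zeta')$$
are bounded as $r\to1$. By Cauchy–Schwarz,
$$\Lambda(f)=\sum_n\hat f(n)\int\zeta^nd\mu=\lim_{r\to1}\int f(r\zeta)\,d\mu(\zeta)$$
is a bounded functional on $\mathcal K$. Set
$$N=\{f\in\mathcal K:\Lambda(pf)=0\text{ for all polynomials }p\}.$$
This is a closed invariant subspace, and $1\notin N$. Write $\delta(u)=\operatorname{dist}(u,\Gamma)$. Then $N$ contains every $f\in\mathcal K$ such that $f(u)\to0$ as $\delta(u)\to0$.

**Step 3: functions vanishing on $\Gamma$.** Partition $\mathbb D$ into
$$\Omega_0=\{\delta>\ell_1\},\qquad\Omega_j=\{\ell_{j+1}<\delta\le\ell_j\}\quad(j\ge1).$$
On $\Omega_j$ we have $\ell_j/4\le\delta\le2\ell_j$. Define
$$F_n(u)=2^n\ell_n\int\frac{d\mu(\zeta)}{\ell_n+1-\bar\zeta u}.$$
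The denominator has real part at least $\ell_n$, so $\operatorname{Re}F_n>0$. If $\delta(u)\le2\ell_n$, then a whole arc of generation $n$ lies within distance $3\ell_n$ of $u$. On that arc the denominator has modulus at most $4\ell_n$. Hence
$$\operatorname{Re}F_n(u)\ge\tfrac1{16}\qquad\text{if }\delta(u)\le2\ell_n.\tag{17}$$

Let $u\in\Omega_j$ and $i=\min(n,j)$. For $\zeta\in\Gamma$, the denominator has modulus at least $c(\ell_i+|u-\zeta|)$. So (15) and (13) give
$$|F_n(u)|+\ell_i|F_n'(u)|\le C\,2^{n-i}\ell_n/\ell_i\le C(2/3)^{n-i}.\tag{18}$$
Consequently the series
$$\Phi_m=16\sum_{n\ge m}\varepsilon_nF_n$$
converges locally uniformly on $\mathbb D$. Put $\varphi_m=e^{-\Phi_m}$. Since $\operatorname{Re}\Phi_m\ge0$, we have $|\varphi_m|\le1$ and $|1-\varphi_m|\le|\Phi_m|$. By (17),
$$|\varphi_m|\le e^{-(S_j-S_m)}\quad\text{on }\Omega_j,\qquad j\ge m.$$
In particular, $\varphi_m(u)\to0$ as $\delta(u)\to0$.

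The sequence $\varepsilon_n$ is nonincreasing, while $\varepsilon_n/\ell_n$ at least doubles at each step. Summing (18) therefore gives the following bounds on $\Omega_j$:
$$
\begin{aligned}
j\le m:&\qquad|1-\varphi_m|\le C\varepsilon_m,&&|\varphi_m'|\le C\varepsilon_m/\ell_j;\\
j>m:&\qquad|1-\varphi_m|\le C\varepsilon_m(j-m),&&|\varphi_m'|\le C(\varepsilon_j/\ell_j)\,e^{-(S_j-S_m)}.
\end{aligned}\tag{19}
$$

**Step 4: the mass of a kernel function on $\Omega_j$.** Fix $w\in\mathbb D$, and choose $m$ with $\ell_{m+1}<1-|w|\le\ell_m$. Then
$$\|s_w\|^2\asymp\ell_m^{-1/2},\qquad|s_w(u)|^2\le\frac C{\ell_m+|u-w|},\qquad|s_w'|\le\frac C{\ell_m}|s_w|.$$
We claim that
$$\int_{\Omega_j}|s_w|^2dA_*\le\begin{cases}C\ell_j^{3/2},&j\le m,\\ C\,2^{j-m}\ell_j^{5/2}/\ell_m,&j>m.\end{cases}\tag{20}$$

Put $i=\min(j,m)$. For $\zeta\in\Gamma$,
$$\int_{|u-\zeta|\le3\ell_j}\frac{dA(u)}{\ell_m+|u-w|}\le\frac{C\ell_j^2}{\ell_i+|\zeta-w|}.$$
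If $|\zeta-w|\ge6\ell_j$, this follows from $|u-w|\ge|\zeta-w|/2$. Otherwise the integral is at most $C\min(\ell_j,\ell_j^2/\ell_m)=C\ell_j^2/\ell_i$, which again suffices.

For $u\in\Omega_j$ we have $1-|u|\le2\ell_j$ and $\mu\{\zeta:|u-\zeta|\le3\ell_j\}\ge2^{-j}$. Fubini's theorem and (15) now give
$$\int_{\Omega_j}|s_w|^2dA_*\le C\,2^j\ell_j^{5/2}\int\frac{d\mu(\zeta)}{\ell_i+|\zeta-w|}\le C\,2^{j-i}\frac{\ell_j^{5/2}}{\ell_i}.$$
This is (20).

**Step 5: the distance estimate.** By (11), $\|s_w(1-\varphi_m)\|^2\le C\sum_j(X_j+Y_j)$, where
$$X_j=\int_{\Omega_j}\big(|s_w|^2+|s_w'|^2\big)|1-\varphi_m|^2dA_*,\qquad Y_j=\int_{\Omega_j}|s_w|^2|\varphi_m'|^2dA_*.$$
From (13), (19) and (20),
$$
\begin{aligned}
\sum_{j\le m}X_j&\le C\varepsilon_m^2\|s_w\|^2\le C\varepsilon_m^2\ell_m^{-1/2},\\
\sum_{j>m}X_j&\le C\varepsilon_m^2\ell_m^{-1/2}\sum_{j>m}(j-m)^2\,2^{j-m}(\ell_j/\ell_m)^{5/2}\le C\varepsilon_m^2\ell_m^{-1/2},\\
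\sum_{j\le m}Y_j&\le C\varepsilon_m^2\sum_{j\le m}\ell_j^{-1/2}\le C\varepsilon_m^2\ell_m^{-1/2}.
\end{aligned}
$$
For the remaining sum, the definition of the lengths gives
$$2^{j-m}(\ell_j/\ell_m)^{1/2}=\rho_m/\rho_j=(\varepsilon_m/\varepsilon_j)\,e^{S_j-S_m}.$$
Hence, by (14),
$$
\begin{aligned}
\sum_{j>m}Y_j&\le C\ell_m^{-1/2}\sum_{j>m}\varepsilon_j^2\,e^{-2(S_j-S_m)}\,2^{j-m}(\ell_j/\ell_m)^{1/2}\\
&=C\varepsilon_m\ell_m^{-1/2}\sum_{j>m}\varepsilon_je^{-(S_j-S_m)}\le C\varepsilon_m\ell_m^{-1/2}.
\end{aligned}
$$
Thus $s_w\varphi_m\in\mathcal K$ and $\|s_w-s_w\varphi_m\|^2\le C\varepsilon_m\|s_w\|^2$. By Steps 2 and 3, $s_w\varphi_m\in N$. Since $1-|w|>\ell_{m+1}\ge4^{-m-1}$, we conclude that
$$\beta_N(w)\le C\varepsilon_m\le C\eta\,\omega(1-|w|).$$
The constant $C$ is absolute, so we may choose $\eta\le1/C$. ∎

## 6. Proof of Theorem C

Let $d\ge2$ and $\tau(z)=2z_1z_2$, which maps $\mathbb B$ into $\mathbb D$. The following embedding is known; see [AHMR, Section 7]. We include a short proof.

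**Lemma 3.** *The map $f\mapsto f\circ\tau$ is an isometry from $\mathcal K$ into $H^2_d$, and it does not increase multiplier norms.*

*Proof.* The powers of $\tau$ are orthogonal and $\|\tau^n\|^2=1/a_n$. This proves the first claim.

For $z,z'\in\mathbb B$, put $x=z_1\bar z_1'$, $y=z_2\bar z_2'$ and $v=\sum_{i\ge3}z_i\bar z_i'$. Then
$$\frac{k(z,z')}{s(\tau(z),\tau(z'))}=\frac{\sqrt{1-4xy}}{1-x-y}\,\sum_{j\ge0}\Big(\frac v{1-x-y}\Big)^j.$$
Let $q$ be the Catalan generating function evaluated at $xy$, so that $q=1+xyq^2$. We have
$$\frac{\sqrt{1-4xy}}{1-x-y}=\frac{1-xyq^2}{(1-xq)(1-yq)}=1+\sum_{j\ge1}(x^j+y^j)q^j.$$
Thus the quotient of the two kernels is a power series in $x,y,v$ with nonnegative coefficients. It converges for $|x|+|y|+|v|<1$, so it is a positive kernel.

If $\psi$ is a contractive multiplier of $\mathcal K$, the Schur product theorem now shows that $\big(1-\psi(\tau(z))\overline{\psi(\tau(z'))}\big)k(z,z')$ is a positive kernel. This is the second claim. ∎

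We also need an estimate at points that are close to $\mathbb S$ but whose image under $\tau$ is far from the unit circle.

**Lemma 4.** *Let $N\ne\mathcal K$ be a closed invariant subspace with $\beta_N\le3/4$. Let $M\subset H^2_d$ be the closed invariant subspace generated by $\{f\circ\tau:f\in N\}$. Then $M\ne H^2_d$, and*
$$\beta_M(z)\le\min\Big\{\beta_N(\tau(z)),\ C_d\,\frac{(1-|z|)^{1/2}}{(1-|\tau(z)|)^2}\Big\}.$$

*Proof.* Take $0\ne h\in N^\perp$. Then $h\circ\tau$ is orthogonal to $z^\alpha(f\circ\tau)$ for all $f\in N$ and all $\alpha$. If $z^\alpha$ is a power of $z_1z_2$, this follows from Lemma 3 and the invariance of $N$. Otherwise the two functions have no monomial in common. Hence $M\ne H^2_d$.

Fix $z\in\mathbb B$ and put $w=\tau(z)$. By (12), there is a contractive multiplier $\psi\in N$ with $|\psi(w)|^2=1-\beta_N(w)\ge1/4$. Lemma 3 and (12), applied to $\psi\circ\tau\in M$, give $\beta_M(z)\le\beta_N(w)$.

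For the second bound, let $\chi(u)=(\psi(u)-\psi(w))/(u-w)$. By (11), $\chi g\in\mathcal K$ for each $g\in\mathcal K$. Since $(a_n)$ decreases, multiplication by $u$ does not decrease norms. Therefore
$$(1-|w|)\|\chi g\|\le\|(u-w)\chi g\|\le2\|g\|.$$
By Lemma 3, $\|\chi\circ\tau\|_{\operatorname{Mult}}\le2/(1-|w|)$. Since $(\psi\circ\tau)k_z\in M$,
$$\operatorname{dist}(k_z,M)\le\Big\|k_z-\frac{\psi\circ\tau}{\psi(w)}k_z\Big\|\le\frac4{1-|w|}\,\|(\tau-w)k_z\|.$$

Choose orthonormal coordinates $\xi$ in which $z=(r,0,\dots,0)$, with $r=|z|$. The quadratic polynomial $\tau-w$ vanishes at $z$, so
$$\tau-w=(\xi_1-r)p_1+\sum_{i\ge2}\xi_ip_i.$$
Here the $p_i$ are affine, with multiplier norms bounded in terms of $d$ only. Finally,
$$\|(\xi_1-r)k_z\|=1,\qquad\|\xi_ik_z\|^2=\sum_{n\ge0}\frac{r^{2n}}{n+1}\le C(1-r)^{-1/2}\quad(i\ge2).$$
Since $\beta_M(z)=(1-r^2)\operatorname{dist}(k_z,M)^2$, the second bound follows. ∎

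*Proof of Theorem C.* We first construct a proper invariant subspace with $\beta_M(z)\le\omega(1-|z|)$.

Since $\omega(t/2)/\omega(t)\to1$, we have $\omega(t)\ge c_\omega t^{1/8}$ for some $c_\omega>0$. Choose $t_0\in(0,1)$ such that $C_dt^{1/4}\le\omega(t)$ for $t\le t_0$. The function
$$\omega_1(t)=\min\{\omega(t^8),\ \omega(t_0),\ 3/4\}$$
is again a non-Dini gauge. Apply Proposition 2 to $\omega_1$, and let $M$ be given by Lemma 4. With $t=1-|z|$, there are three cases.

- If $t>t_0$, then $\beta_M(z)\le\omega(t_0)\le\omega(t)$.
- If $1-|\tau(z)|\le t^{1/8}$, then $\beta_M(z)\le\omega_1(t^{1/8})\le\omega(t)$.
- If $t\le t_0$ and $1-|\tau(z)|>t^{1/8}$, then $\beta_M(z)\le C_dt^{1/4}\le\omega(t)$.

So $M$ satisfies the required bound. In particular $\beta_M<1$, and its inner multiplier vanishes nowhere in $\mathbb B$. By (1), the spectrum of the quotient lies in $\mathbb S$. It is nonempty because $M\ne H^2_d$.

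To obtain the whole sphere, let $(\zeta_j)_{j\ge1}$ be dense in $\mathbb S$. Apply the preceding construction to $2^{-j}\omega$, and then make a unitary change of variables. This gives invariant subspaces $M_j$ with
$$\beta_{M_j}(z)\le2^{-j}\omega(1-|z|),\qquad\zeta_j\in\operatorname{AZ}(M_j).$$
Now set $M=\bigcap_jM_j$.

Fix $z\in\mathbb B$, and choose $\psi_j\in M_j$ extremal for (12) at $z$. The products $\psi_1\cdots\psi_n$ are contractive multipliers, so a subsequence converges weakly in $H^2_d$ to a contractive multiplier $\psi$. For each $j$, the products eventually lie in $M_j$. Hence $\psi\in M$, and
$$1-\beta_M(z)\ge|\psi(z)|^2=\prod_j\big(1-\beta_{M_j}(z)\big)\ge1-\omega(1-|z|).$$
This is the required estimate. As before, it implies $\sigma(T)\subset\mathbb S$.

On the other hand, $\mathcal I(M)\subset\mathcal I(M_j)$, so (1) gives $\zeta_j\in\operatorname{AZ}(M)=\sigma(T)$ for every $j$. Since the spectrum is closed, $\sigma(T)=\mathbb S$. ∎
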